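\documentclass[10pt]{article}
\usepackage[hmargin=3.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[block]{\centering\bfseries}{\thetitle.}{10pt}{}
\titleformat{\subsection}[hang]{\bfseries}{\thetitle.}{10pt}{}
\titleformat{\subsubsection}[hang]{\itshape}{\thetitle.}{10pt}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{asm}[equation]{Assumption}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
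\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\bo}{{\boldsymbol{0}}}

\begin{document}
\title{\bf Elementary proofs of the limit theorems \\ for power variations of ambit fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Pakkanen's law of large numbers and stable functional central limit theorem for lattice power variations of ambit fields driven by white noise. For every power $p>0$, truncating the kernel and applying the triangle inequality in $L^1$ shows that the centered, scaled power variation is uniformly close to a sum of independent random variables. This removes Hermite expansions, the fourth moment theorem, product moment bounds for dependent Gaussian variables, and the Skorohod topology from the proof of the central limit theorem. The law of large numbers follows from a count of lattice points, under a weaker assumption than the original one.
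\end{abstract}

\section{Introduction}

\subsection{Ambit fields and power variations}

In turbulence and in financial markets, the size of random fluctuations itself changes at random over time and space. The \emph{ambit fields} of Barndorff-Nielsen and Schmiegel \cite{BS2007} model this by placing a \emph{volatility field} $\sigma$ inside a moving average. With two parameters and a white noise $W$, such a field reads
\begin{equation}\label{eq:ambit}
Y_\bt = \int g(\bt-\bz)\,\sigma_\bz\, W(\ud \bz), \quad \bt\in[0,1]^2,
\end{equation}
where $g$ is a deterministic \emph{weight function}. Information on $\sigma$ can be recovered from sums of $p$-th absolute powers of the increments of $Y$ over small squares. For $\sigma$ independent of $W$, Pakkanen \cite{Pak2014} proved a functional law of large numbers for these \emph{power variations}, and a stable functional central limit theorem when they are suitably \emph{thinned}. The purpose of this paper is to prove both theorems by elementary means.

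The idea behind our proof of the central limit theorem (Theorem \ref{thm:clt}) is as follows. If the increments are spaced $\eps$ apart, the centered power variation has at most $\eps^{-2}$ terms and is scaled by $\eps$. The assumption of \cite{Pak2014} says that the normalized kernels of the increments become disjointly supported once a piece of $L^2$-norm $o(\eps)$ is cut from each. Cutting makes the increments independent. It changes each term by $o(\eps)$ in $L^1$, and this is true even for $p<1$, because $|x|^{p-1}$ is integrable at zero. The total error is thus $\eps\cdot\eps^{-2}\cdot o(\eps)=o(1)$. Since this bound uses no cancellation, it holds in the uniform norm, and only a sum of independent variables is left to study.

The same $L^1$-estimate yields the covariance bound needed for the law of large numbers (Theorem \ref{thm:lln}). We prove that theorem whenever the limiting concentration measure is singular, while \cite{Pak2014} requires its closed support to be a Lebesgue null set.

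\subsection{Related literature}

To our knowledge, the proofs in \cite{Pak2014} are the only earlier proofs of the two theorems. There, the power variation is expanded in Wiener chaos, and its finite-dimensional distributions are handled by estimating contractions and applying the results of Nualart and Peccati \cite{NP2005} and Peccati and Tudor \cite{PT2005}. Tightness in the Skorohod topology comes from a product moment bound of Soulier \cite{Sou2001} and a criterion of Bickel and Wichura \cite{BW1971}. The law of large numbers rests on a Hermite expansion and a separation argument going back to Barndorff-Nielsen and Graversen \cite{BNG2011}. One-parameter power variations with gaps are treated by Corcuera et al.\ \cite{CHPP2013}. General tools for functions of dependent Gaussian variables have been developed by Bardet and Surgailis \cite{BaS2013}, Nourdin and Nualart \cite{NN2020}, and Milesis and Zheng \cite{MZ2026}. These allow correlations that persist in the limit, and rely on diagram formulae or Malliavin calculus.

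Truncating a kernel to gain independence is an old device; see, e.g., Basse-O'Connor, Lachi\`eze-Rey, and Podolskij \cite{BLP2016} for its use with power variations. Closest to our method is the work of Ayache and Tudor \cite{AT2024} and Ayache, Loosveldt, and Tudor \cite{ALT2026}. They split sparsely chosen increments of a Hermite process into independent parts and negligible remainders, and deduce central limit theorems for integer powers. Our contribution is the observation that the assumption of \cite{Pak2014} gives just the rate needed for such a reduction, in the uniform norm and for all $p>0$.

The other ingredients are classical. The integrability of $|x|^{p-1}$ and the evenness of $|x|^p$ play similar roles in the theory for semimartingales \cite{BGJPS2006,JP2012}. Our treatment of independent summands follows the standard route to multiparameter invariance principles, due to Wichura \cite{Wic1969}, with Doob's inequality iterated as in \cite{Cai1970,Wic1969}.

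\section{Definitions and main results}

\subsection{Notation}

Inequalities and minima of points of $\R^2$ are taken coordinatewise, and $[\bo,\bt] := \{\bx : \bo\leqslant\bx\leqslant\bt\}$. Distances in $\R^2$ refer to the maximum norm $|\cdot|_\infty$, and $K^r$ is the open $r$-neighborhood of a set $K$. We write $\lambda_2$ for the Lebesgue measure, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^2)$, and $\|\cdot\|_\infty$ for the supremum norm. The subspace of $L^2(\R^2)$ of functions vanishing outside $[-1,1]^2$ is denoted by $\Hil$.

The power $p>0$ is fixed. We let $m_q$ be the $q$-th absolute moment of $N(0,1)$ and put $u_p(x):=|x|^p-m_p$. The symbol $\lesssim$ stands for an inequality up to a constant that depends only on $p$, the realization of $\sigma$, and any displayed subscripts.

The two-parameter c\`adl\`ag space $D([0,1]^2)$ always carries the uniform topology. We use only that it is a linear space containing $C([0,1]^2)$ and the step functions $\bt\mapsto\ind_{\{\bx\leqslant\bt\}}$. All our random elements of this space lie in the sum of $C([0,1]^2)$ and a fixed finite-dimensional space of step functions, so they are Borel measurable.

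\subsection{The ambit field}

Let $W$ be a white noise on $[-1,1]^2$ with control measure $\lambda_2$. Its Wiener integrals $W(f)$, $f\in\Hil$, form a centered Gaussian family with $\E[W(f)W(f')]=\langle f,f'\rangle$. Let $\sigma$ be a continuous, strictly positive random field on $[-1,1]^2$, independent of $W$. As in \cite{Pak2014}, $(\Omega,\mathcal{F},\prob)$ is the completed product of a space $(\Omega_W,\mathcal{F}_W,\prob_W)$, whose $\sigma$-algebra is generated by $W$, and the canonical space of $\sigma$. Thus $\E_W$ denotes expectation with the realization of $\sigma$ held fixed.

Let $g\in L^2(\R^2)$ be non-zero and vanish outside $[0,1]^2$. The integral \eqref{eq:ambit} is defined, for each realization of $\sigma$, as $Y_\bt:=W\big(g(\bt-\cdot)\sigma\big)$.

\subsection{Power variation and concentration measure}

Let $(k_n)\subset\N$ be a sequence of \emph{thinning parameters} with $\eps_n:=k_n/n\to0$. We take $n$ so large that $\eps_n\leqslant1$ and set
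\begin{equation*}
L_n:=\{(\eps_n i,\eps_n j): i,j=1,\ldots,\lfloor 1/\eps_n\rfloor\}, \quad\text{so that}\quad |L_n|\leqslant\eps_n^{-2}.
\end{equation*}
In all sums below, the indices $\bx$ and $\by$ range over $L_n$. With the rectangular increment
\begin{equation*}
\Delta_n f(s,t):=f(s,t)-f(s-1/n,t)-f(s,t-1/n)+f(s-1/n,t-1/n),
\end{equation*}
the power variation of $Y$ is the random field
\begin{equation*}
V^{(p)}_\bt(k_n,n):=\sum_{\bx\leqslant\bt}|\Delta_nY(\bx)|^p,\quad \bt\in[0,1]^2.
\end{equation*}

Put $h_n:=\Delta_n g$ and $c_n:=\|h_n\|^2$. Then $\Delta_nY(\bx)=W\big(h_n(\bx-\cdot)\sigma\big)$ for $\bx\in L_n$. We have $c_n>0$, as $\Delta_n$ multiplies the Fourier transform by an almost everywhere non-zero function. The \emph{concentration measure} is the probability measure
\begin{equation*}
\pi_n(\ud\bz):=\psi_n(\bz)^2\,\ud\bz, \quad\text{where}\quad \psi_n:=c_n^{-1/2}|h_n|.
\end{equation*}
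It is carried by $[0,1+1/n]^2$, so any weak limit of $(\pi_n)$ is carried by $[0,1]^2$.

\subsection{Limit theorems}

\begin{asm}\label{asm:lln}
The measures $\pi_n$ converge weakly to a probability measure $\pi$ that is singular with respect to $\lambda_2$.
\end{asm}

\begin{thm}[Law of large numbers]\label{thm:lln}
Under Assumption \ref{asm:lln},
\begin{equation*}
\eps_n^2c_n^{-p/2}V^{(p)}(k_n,n)\xrightarrow[n\to\infty]{\prob}m_p\Sigma^{(p,\pi)}\quad\text{in $D([0,1]^2)$,}
\end{equation*}
where
\begin{equation*}
\Sigma^{(p,\pi)}_\bt:=\int_{[\bo,\bt]}\bigg(\int\sigma^2_{\bx-\bz}\,\pi(\ud\bz)\bigg)^{p/2}\ud\bx.
\end{equation*}
\end{thm}

For the central limit theorem, our assumption is the same as in \cite{Pak2014}.

\begin{asm}\label{asm:clt}
For some point $\bz_0\in[0,1]^2$ and some open sets $E_n\subset\R^2$, $n\in\N$,
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{c:point} $\bz_0\in\overline{E_n}$,
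\item\label{c:disjoint} $\lambda_2\big(E_n\cap(E_n+\bz)\big)=0$ whenever $|\bz|_\infty\geqslant\eps_n$,
\item\label{c:tail} $\pi_n(\R^2\setminus E_n)=o(\eps_n^2)$.
\end{enumerate}
\end{asm}

An open null set is empty, so by \eqref{c:disjoint} any two points of $E_n$ are less than $\eps_n$ apart. In view of \eqref{c:point} and \eqref{c:tail}, this gives
\begin{equation}\label{eq:small}
E_n\subset\bz_0+[-\eps_n,\eps_n]^2\quad\text{and}\quad\pi_n\to\delta_{\bz_0}\ \text{weakly.}
\end{equation}

Recall that random elements $Z^{(n)}$ of a metric space converge \emph{$\mathcal{F}$-stably in law} to $Z$, defined on an extension $(\Omega',\mathcal{F}',\prob')$ of $(\Omega,\mathcal{F},\prob)$, if $\E[UF(Z^{(n)})]\to\E'[UF(Z)]$ for all bounded $\mathcal{F}$-measurable $U$ and all bounded continuous $F$.

\begin{thm}[Central limit theorem]\label{thm:clt}
Under Assumption \ref{asm:clt}, the fields
\begin{equation*}
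Z^{(n)}:=\eps_nc_n^{-p/2}\big(V^{(p)}(k_n,n)-\E_W\big[V^{(p)}(k_n,n)\big]\big)
\end{equation*}
converge $\mathcal{F}$-stably in law in $D([0,1]^2)$ to
\begin{equation*}
Z_\bt:=(m_{2p}-m_p^2)^{1/2}\int_{[\bo,\bt]-\bz_0}\sigma^p_\bz\,W^\perp(\ud\bz),\quad\bt\in[0,1]^2,
\end{equation*}
where $W^\perp$ is a white noise with control measure $\lambda_2$ that lives on an extension of $(\Omega,\mathcal{F},\prob)$ and is independent of $\mathcal{F}$.
\end{thm}

\begin{rem}
We take $W^\perp$ on $[-1,1]^2$, which contains the domains of integration. Given $\sigma$, the field $Z$ is Gaussian and $\Var[Z_\bt-Z_{\bt'}]\lesssim|\bt-\bt'|_\infty$. By Kolmogorov's criterion it has a continuous version, which is the one meant above.
\end{rem}

\subsection{Comments on the results}

\subsubsection{Singular limits with large support}

Assumption \ref{asm:lln} is strictly weaker than the requirement in \cite{Pak2014} that the support of $\pi$ be null. For an example, let $g:=\sum_{k\geqslant1}2^{-k}\ind_{R_k}$, where $R_k\subset[0,1]^2$ are axis-parallel rectangles whose corners $\bz_1,\bz_2,\ldots$ are distinct and dense in $[0,1]^2$. Then
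\begin{equation*}
nh_n=\sum_{j\geqslant1}\beta_j\,n\ind_{\bz_j+[0,1/n)^2}\quad\text{almost everywhere,}
\end{equation*}
with $\beta_j=\pm2^{-k}$ when $\bz_j$ is a corner of $R_k$. The first $J$ terms have disjoint supports for large $n$, and the rest has norm at most $\sum_{j>J}|\beta_j|$ for all $n$. Hence $\pi_n$ converges weakly to a multiple of $\sum_j\beta_j^2\delta_{\bz_j}$, which is singular and has support $[0,1]^2$.

\subsubsection{Scope of the method}

The proofs below use no result of \cite{Pak2014}. The main outside facts are L\'evy's continuity theorem, Doob's inequality $\E[\max_{k\leqslant K}M_k^4]\leqslant(4/3)^4\E[M_K^4]$ for non-negative submartingales, and the portmanteau theorem. By the last, weak convergence $\mu_n\to\mu$ of probability measures on a metric space can be tested on bounded Lipschitz functions, and implies $\liminf_n\mu_n(O)\geqslant\mu(O)$ for open sets $O$. The method does not address the questions left open in \cite{Pak2014}, where the increments stay correlated in the limit or $\sigma$ depends on $W$.

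\section{Law of large numbers}

From now on, the realization of $\sigma$ is fixed unless we say otherwise. We extend it to $\R^2$ by composing it with the Euclidean projection onto $[-1,1]^2$. The extension is uniformly continuous, bounded, and bounded away from zero.

\subsection{Normalized increments and a perturbation bound}

The following preparations serve both theorems. Let
\begin{equation*}
a_n(\bx):=\bigg(\int\sigma^2_{\bx-\bz}\,\pi_n(\ud\bz)\bigg)^{1/2}\in[\min\sigma,\max\sigma],\quad\bx\in[0,1]^2.
\end{equation*}
For $\bx\in L_n$ we define, dropping $n$ from the notation,
\begin{equation*}
f_\bx:=\frac{h_n(\bx-\cdot)\,\sigma}{c_n^{1/2}a_n(\bx)}\in\Hil,\qquad X_\bx:=W(f_\bx).
\end{equation*}
Then $\|f_\bx\|=1$, so that $X_\bx\sim N(0,1)$, and
\begin{equation}\label{eq:rep}
|f_\bx|\lesssim\psi_n(\bx-\cdot),\qquad c_n^{-p/2}V^{(p)}_\bt(k_n,n)=\sum_{\bx\leqslant\bt}a_n(\bx)^p|X_\bx|^p.
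\end{equation}
Suppose that $\pi_n\to\pi$ weakly, and define $a$ like $a_n$, with $\pi$ in place of $\pi_n$. The functions $a_n^2$ converge to $a^2$ pointwise and inherit the modulus of continuity of $\sigma^2$, so they converge uniformly on $[0,1]^2$. Comparison with Riemann sums gives
\begin{equation}\label{eq:riemann}
\eps_n^2\sum_{\bx\leqslant\bt}a_n(\bx)^q\xrightarrow[n\to\infty]{}\int_{[\bo,\bt]}a(\bx)^q\,\ud\bx,\quad q>0,\ \bt\in[0,1]^2.
\end{equation}

The next lemma is our only estimate for functions of dependent Gaussian variables.

\begin{lem}[Perturbation]\label{lem:pert}
Let $G$ and $H$ be independent $N(0,1)$ variables, let $r\in[-1,1]$, and put $X:=\sqrt{1-r^2}\,G+rH$. Then
\begin{equation*}
\E\big[\big||X|^p-|G|^p\big|\big]\lesssim|r|\quad\text{and}\quad\big|\Cov[|X|^p,|H|^p]\big|\lesssim|r|.
\end{equation*}
\end{lem}

\begin{proof}
With $M:=|G|+|H|$, we have $|X|\leqslant M$ and $|X-G|\leqslant|r|M$. Consequently,
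\begin{equation*}
\big||X|^p-|G|^p\big|\leqslant|r|B,\quad\text{where}\quad
B:=\begin{cases}pM^p,&p>1,\\ |G|^{p-1}M,&p\leqslant1.\end{cases}
\end{equation*}
For $p>1$ this is the mean value theorem, and for $p\leqslant1$ it follows from $|w^p-1|\leqslant|w-1|$ with $w=|X|/|G|$. Since $p-1>-1$, both $B$ and $u_p(H)B$ are integrable. This proves the first bound. It also proves the second, because $\E[u_p(H)|G|^p]=0$ and therefore
\begin{equation*}
\Cov[|X|^p,|H|^p]=\E\big[u_p(H)\big(|X|^p-|G|^p\big)\big].\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:lln}}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By dominated convergence, it is enough to prove the theorem for fixed $\sigma$. Write $Q^{(n)}:=\eps_n^2c_n^{-p/2}V^{(p)}(k_n,n)$ and $Q:=m_p\Sigma^{(p,\pi)}$. As $Q^{(n)}$ is non-decreasing in each coordinate, for every $m\in\N$ we have
\begin{equation*}
\|Q^{(n)}-Q\|_\infty\leqslant\max_{\bt\in\{0,1/m,\ldots,1\}^2}|Q^{(n)}_\bt-Q_\bt|+\sup_{|\bt-\bt'|_\infty\leqslant1/m}|Q_\bt-Q_{\bt'}|.
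\end{equation*}
Since $Q$ is continuous, we only need convergence in probability at each point $\bt$. By \eqref{eq:rep} and \eqref{eq:riemann}, $\E_W[Q^{(n)}_\bt]\to Q_\bt$, so it remains to show that the variance tends to zero.

The pair $(X_\bx,X_\by)$ has the law of $(X,H)$ in Lemma \ref{lem:pert} with $r=\langle f_\bx,f_\by\rangle$. Hence \eqref{eq:rep} yields
\begin{equation}\label{eq:var}
\Var_W\big[Q^{(n)}_\bt\big]\lesssim\eps_n^4\sum_{\bx,\by}\langle|f_\bx|,|f_\by|\rangle\lesssim\|A_n\psi_n\|^2,\quad\text{where}\quad A_n\varphi:=\eps_n^2\sum_\bx\varphi(\bx-\cdot).
\end{equation}

Let $\eta>0$. By the singularity and inner regularity of $\pi$, there is a compact set $K$ with $\lambda_2(K)=0$ and $\pi(K)>1-\eta$. Choose $\rho>0$ such that $\lambda_2(K^{2\rho})\leqslant\eta$. For all large $n$ we have $\eps_n\leqslant\rho$ and, as $K^\rho$ is open, $\pi_n(K^\rho)\geqslant1-\eta$. Put $\varphi:=\psi_n\ind_{K^\rho}$. By the triangle inequality,
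\begin{equation*}
\|A_n(\psi_n-\varphi)\|\leqslant\|\psi_n-\varphi\|\leqslant\eta^{1/2}.
\end{equation*}
For any $\bz\in\R^2$, at most $\eta\eps_n^{-2}$ points $\bx\in L_n$ satisfy $\bx-\bz\in K^\rho$, because the corresponding squares $\bx-\bz+[0,\eps_n)^2$ are disjoint and lie in $K^{2\rho}$. Thus, by the Cauchy--Schwarz inequality,
\begin{equation*}
\|A_n\varphi\|^2\leqslant\eta\,\eps_n^2\sum_\bx\int\varphi(\bx-\bz)^2\,\ud\bz\leqslant\eta.
\end{equation*}
So $\|A_n\psi_n\|\leqslant2\eta^{1/2}$ for all large $n$, and the variance in \eqref{eq:var} tends to zero.
\end{proof}

\section{Central limit theorem}

We first record two classical inequalities for independent random variables. We then replace $Z^{(n)}$ by a field to which they apply.

\subsection{Sums of independent random variables}

The first inequality below is Lyapunov's estimate, and the second is the iterated Doob inequality of \cite{Cai1970,Wic1969}. Their proofs are short enough to include.

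\begin{lem}[Independent sums]\label{lem:indep}
Let $\xi_{i,j}$, $1\leqslant i\leqslant I$, $1\leqslant j\leqslant J$, be independent centered random variables with finite fourth moments, and put $M_{k,l}:=\sum_{i\leqslant k,\,j\leqslant l}\xi_{i,j}$. Then
\begin{align}
\big|\E\big[e^{\ii M_{I,J}}\big]-e^{-\Var[M_{I,J}]/2}\big|&\leqslant\sum_{i,j}\E\big[|\xi_{i,j}|^3\big],\label{eq:lyap}\\
\E\Big[\max_{k,l}M_{k,l}^4\Big]&\leqslant3(4/3)^8(IJ)^2\max_{i,j}\E\big[\xi_{i,j}^4\big].\label{eq:doob}
\end{align}
\end{lem}

\begin{proof}
If $\xi$ is centered with variance $v$, Taylor's formula gives $|\E[e^{\ii\xi}]-1+v/2|\leqslant\E[|\xi|^3]/6$. Applying this also to an $N(0,v)$ variable, and using $v^{3/2}\leqslant\E[|\xi|^3]$ and $m_3<2$, we get $|\E[e^{\ii\xi}]-e^{-v/2}|\leqslant\E[|\xi|^3]$. Now \eqref{eq:lyap} follows from the inequality $|\prod z_k-\prod z'_k|\leqslant\sum|z_k-z'_k|$ for numbers in the closed unit disc.

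Both $k\mapsto\max_l|M_{k,l}|$ and $l\mapsto|M_{I,l}|$ are submartingales, for the filtrations generated by the rows and by the columns, respectively. Two applications of Doob's inequality bound the left-hand side of \eqref{eq:doob} by $(4/3)^8\E[M_{I,J}^4]$. The expansion of $\E[M_{I,J}^4]$ has at most $3(IJ)^2$ non-zero terms, none of which exceeds $\max_{i,j}\E[\xi_{i,j}^4]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

Let Assumption \ref{asm:clt} hold. We cut $f_\bx$ off outside the set $\bx-E_n$. By \eqref{eq:rep} and condition \eqref{c:tail}, the discarded part has norm
\begin{equation}\label{eq:tail}
r_\bx:=\big\|f_\bx-f_\bx\ind_{\bx-E_n}\big\|\lesssim\pi_n(\R^2\setminus E_n)^{1/2}=o(\eps_n),
\end{equation}
uniformly in $\bx\in L_n$. For large $n$ we can therefore define
\begin{equation*}
e_\bx:=(1-r_\bx^2)^{-1/2}f_\bx\ind_{\bx-E_n},\qquad G_\bx:=W(e_\bx).
\end{equation*}
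By condition \eqref{c:disjoint}, the sets $\bx-E_n$, $\bx\in L_n$, are disjoint. So the $e_\bx$ are orthonormal, and the $G_\bx$ are \emph{independent} $N(0,1)$ variables. We compare
\begin{equation*}
Z^{(n)}_\bt=\eps_n\sum_{\bx\leqslant\bt}a_n(\bx)^pu_p(X_\bx)\quad\text{with}\quad S^{(n)}_\bt:=\eps_n\sum_{\bx\leqslant\bt}a_n(\bx)^pu_p(G_\bx).
\end{equation*}

\begin{lem}[Coupling]\label{lem:coupling}
Under Assumption \ref{asm:clt},
\begin{equation*}
\E_W\big[\|Z^{(n)}-S^{(n)}\|_\infty\big]\lesssim\eps_n^{-1}\pi_n(\R^2\setminus E_n)^{1/2}\xrightarrow[n\to\infty]{}0.
\end{equation*}
\end{lem}

\begin{proof}
The discarded part of $f_\bx$ is orthogonal to $e_\bx$. Hence $X_\bx-(1-r_\bx^2)^{1/2}G_\bx$ is an $N(0,r_\bx^2)$ variable independent of $G_\bx$. By the triangle inequality and Lemma \ref{lem:pert},
\begin{equation*}
\E_W\big[\|Z^{(n)}-S^{(n)}\|_\infty\big]\leqslant\eps_n\sum_\bx a_n(\bx)^p\,\E_W\big[\big||X_\bx|^p-|G_\bx|^p\big|\big]\lesssim\eps_n\sum_\bx r_\bx.
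\end{equation*}
The sum has at most $\eps_n^{-2}$ terms, each bounded by \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{Step 1: Reductions.} Let $\E^\perp$ denote expectation with respect to $W^\perp$. We will show that, for fixed $\sigma$,
\begin{equation}\label{eq:goal}
\E_W\big[UF(Z^{(n)})\big]\xrightarrow[n\to\infty]{}\E_W[U]\,\E^\perp[F(Z)]
\end{equation}
for every bounded $\mathcal{F}_W$-measurable $U$ and every bounded continuous $F:D([0,1]^2)\to\R$. This implies the theorem: a bounded $\mathcal{F}$-measurable variable has a bounded product measurable version, so we can apply \eqref{eq:goal} to its sections and integrate over $\sigma$ by dominated convergence.

By linearity, we may assume that $U\geqslant0$ and $\E_W[U]=1$. Then \eqref{eq:goal} asserts convergence in law under the probability measure $U\,\ud\prob_W$, so we may take $F$ to be bounded and Lipschitz. Lemma \ref{lem:coupling} now allows us to replace $Z^{(n)}$ by $S^{(n)}$ in \eqref{eq:goal}.

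\emph{Step 2: Finite-dimensional distributions.} Fix $\bt_1,\ldots,\bt_d\in[0,1]^2$ and $\theta_1,\ldots,\theta_d\in\R$. We can write
\begin{equation*}
T_n:=\sum_{j=1}^d\theta_jS^{(n)}_{\bt_j}=\sum_\bx w_\bx u_p(G_\bx),\quad\text{where}\quad\max_\bx|w_\bx|=O(\eps_n).
\end{equation*}
By independence, \eqref{eq:small}, and \eqref{eq:riemann} with $q=2p$,
\begin{equation*}
\E_W\big[S^{(n)}_\bt S^{(n)}_{\bt'}\big]\xrightarrow[n\to\infty]{}(m_{2p}-m_p^2)\int_{[\bo,\bt\wedge\bt']}\sigma^{2p}_{\bx-\bz_0}\,\ud\bx=\E^\perp[Z_\bt Z_{\bt'}].
\end{equation*}
Thus $\Var_W[T_n]$ tends to the variance $\tau^2$ of the centered Gaussian variable $\sum_j\theta_jZ_{\bt_j}$.

Let $\phi\in\Hil$ be bounded, and put $b_\bx:=\langle\phi,e_\bx\rangle$ and $\phi_n:=\phi-\sum_\bx b_\bx e_\bx$. By the Cauchy--Schwarz inequality and \eqref{eq:small}, $|b_\bx|\leqslant2\eps_n\|\phi\|_\infty$. As $\phi_n$ is orthogonal to every $e_\bx$, all terms on the right-hand side of
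\begin{equation*}
W(\phi)+T_n=W(\phi_n)+\sum_\bx\xi_\bx,\quad\text{where}\quad\xi_\bx:=b_\bx G_\bx+w_\bx u_p(G_\bx),
\end{equation*}
are independent. Since $u_p$ is even, $G_\bx$ and $u_p(G_\bx)$ are uncorrelated, so the variances of these terms add up to $\|\phi\|^2+\Var_W[T_n]$. Moreover, $W(\phi_n)$ is Gaussian and $\sum_\bx\E_W[|\xi_\bx|^3]=O(\eps_n)$. By \eqref{eq:lyap},
\begin{equation*}
\E_W\big[e^{\ii W(\phi)}e^{\ii T_n}\big]=e^{-(\|\phi\|^2+\Var_W[T_n])/2}+O(\eps_n)\xrightarrow[n\to\infty]{}\E_W\big[e^{\ii W(\phi)}\big]e^{-\tau^2/2}.
\end{equation*}

The variables $e^{\ii W(\phi)}$, with $\phi$ bounded, span a dense subspace of $L^2(\Omega_W;\mathbb{C})$. Indeed, by the uniqueness of Fourier transforms, a variable orthogonal to all of them has zero conditional expectation given any finite set of values of $W$, and hence vanishes. As $|e^{\ii T_n}|=1$, it follows that $\E_W[Ue^{\ii T_n}]\to e^{-\tau^2/2}$. By L\'evy's continuity theorem, the finite-dimensional distributions of $S^{(n)}$ under $U\,\ud\prob_W$ converge to those of $Z$.

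\emph{Step 3: Discretization.} For $m\in\N$, let $P_mf(s,t):=f(s',t')$, where $s':=\lfloor ms\rfloor/m$ and $t':=\lfloor mt\rfloor/m$. The difference $S^{(n)}_{(s,t)}-S^{(n)}_{(s',t')}$ is the sum of the terms of $S^{(n)}$ indexed by $(s',s]\times(0,t]$ and by $(0,s']\times(t',t]$. Each of these two sums is either empty or a partial sum, as in Lemma \ref{lem:indep}, of the array indexed by one of the $2m$ strips
\begin{equation*}
\big(\tfrac{j-1}{m},\tfrac{j}{m}\big]\times(0,1],\qquad(0,1]\times\big(\tfrac{j-1}{m},\tfrac{j}{m}\big],\qquad j=1,\ldots,m.
\end{equation*}
Once $\eps_n\leqslant1/m$, a strip contains at most $2/(m\eps_n^2)$ points of $L_n$, and each term has fourth moment $\lesssim\eps_n^4$. Summing \eqref{eq:doob} over the strips, we obtain
\begin{equation}\label{eq:discr}
\E_W\big[\|S^{(n)}-P_mS^{(n)}\|_\infty^4\big]\lesssim m\cdot(m\eps_n^2)^{-2}\eps_n^4=\frac1m.
\end{equation}
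Now $F(P_mf)$ is a bounded continuous function of finitely many values of $f$, so Step 2 gives $\E_W[UF(P_mS^{(n)})]\to\E^\perp[F(P_mZ)]$. Combined with \eqref{eq:discr} and the Lipschitz property of $F$, this yields
\begin{equation*}
\limsup_{n\to\infty}\big|\E_W\big[UF(S^{(n)})\big]-\E^\perp[F(Z)]\big|\lesssim_{U,F}m^{-1/4}+\E^\perp\big[|F(P_mZ)-F(Z)|\big].
\end{equation*}
Since $Z$ is continuous, $P_mZ\to Z$ uniformly, and the right-hand side tends to zero as $m\to\infty$. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
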